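\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,fullpage}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\rr}{r}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}

\title{Short proofs of irreducibility and maximal monodromy for Tutte polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tutte polynomials, Brylawski polynomials, uniform matroids, monodromy}

\begin{document}

\begin{abstract}
Goodall, Jouve and Sereni extended the irreducibility theorem of Merino, de Mier and Noy from Tutte polynomials of connected matroids to Brylawski polynomials. They also verified the Bohn--Cameron--M\"uller conjecture for cycles, for uniform matroids of large enough size, and for certain cycles with a multiple edge. First, we prove their irreducibility theorem by one degree count, with no preliminary lemma. Second, we derive their theorems on cycles and on uniform matroids together from a first order differential equation, and the restriction on the size disappears. A variant of the argument settles the conjecture for every cycle with a multiple edge.
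\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many enumerative invariants of a graph, or of a matroid~$M=(E,\rr)$, are evaluations of its \emph{Tutte polynomial}
\[
T_M(x,y)=\sum_{A\subseteq E}(x-1)^{\rr(E)-\rr(A)}(y-1)^{|A|-\rr(A)}.
\]
This polynomial is multiplicative over direct sums. Conversely, Merino, de Mier and Noy~\cite{MdMN} proved that it is irreducible when~$M$ is connected, and their result was carried over to even delta-matroids in~\cite{EMGMNV}.

Given a field~$k$ and~$T\in k[x,y]$ separable in~$x$, write~$G_{k,y}(T)$ for the Galois group of~$T$ over~$k(y)$, also called its monodromy group. Irreducibility makes this group transitive on the roots. Much more is expected~\cite[Conj.~9]{BCM}.

\begin{conjecture}[Bohn--Cameron--M\"uller]\label{conj:BCM}
If~$M$ is a connected matroid of rank~$r>0$ and~$k$ has characteristic zero, then~$G_{k,y}(T_M)\simeq\mathfrak S_r$.
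\end{conjecture}

Goodall, Jouve and Sereni~\cite{GJS} made progress on both questions, and our purpose is to simplify their proofs. Their irreducibility theorem~\cite[Th.~2.6]{GJS} concerns \emph{Brylawski polynomials}, which behave like Tutte polynomials on the hyperbola~$(x-1)(y-1)=1$. The definition comes from the observation of Beke, Cs\'aji, Csikv\'ari and Pituk~\cite{BCCP} that this behaviour accounts for Brylawski's linear relations among the coefficients. The proof in~\cite{GJS} shows that the class is closed under taking factors, bounds each partial degree of its members from below, determines their univariate factors, and then applies these facts and Brylawski's relations to both sides of a factorization. We keep the idea of restricting a factor to the hyperbola, but need none of these intermediate statements. One factor has to carry all of the vanishing at the origin, and this leaves no degree for the other.

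The cases of Conjecture~\ref{conj:BCM} in~\cite{GJS} are obtained by several different methods. For cycles~\cite[Th.~4.5]{GJS}, an argument of Elkies starts from the discriminant of a trinomial, removes a square factor, and computes the discriminant of what remains. A second proof, over~$\Q$, combines ramification in number fields with an indecomposability criterion. For the uniform matroid~$U_{a,b}$~\cite[Th.~4.7]{GJS}, maximality over~$\Q$ is deduced, for~$b$ large in terms of~$a$, from arithmetic theorems of Filaseta--Moy~\cite{FiMo} and Klahn--Technau~\cite{KlTe}. A separate argument gives primitivity, or double transitivity, when~$b-a$ is a prime exceeding~$a$. We replace all of this by a single binomial identity, which shows that no specialization of~$y$ produces more than one double root. The classical argument for Morse polynomials~\cite[\S4.4]{Ser} then gives the symmetric group for all~$0<a<b$.

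\medskip
In~\S\ref{sec:bry} we prove the irreducibility theorem, together with the companion criterion~\cite[Th.~2.8]{GJS}. In~\S\ref{sec:fam} we treat uniform matroids and cycles, and then cycles with a thick edge, for which we remove the arithmetic hypotheses of~\cite[Th.~4.9 and~4.11]{GJS}. No result of~\cite{GJS} is used. We do not revisit the sieve estimates of that paper, its examples of ranked sets, or its statements about Galois groups of univariate specializations.

\section{The Tutte polynomial along a hyperbola}\label{sec:bry}

\subsection{Brylawski polynomials}
Throughout this section~$R$ is a unique factorization domain with fraction field~$k$.

\begin{definition}[\cite{GJS}]
Let~$n\geq0$ and~$r$ be integers. We call~$T\in R[x,y]$ an~$(n,r)$-\emph{Brylawski polynomial} if, for some non-zero~$c\in R$,
\begin{equation}\label{eq:bry}
(y-1)^r\,T\Big(\frac{y}{y-1},y\Big)=cy^n.
\end{equation}
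\end{definition}

For~$T=T_M$ and~$r=\rr(E)$, the left-hand side is~$\sum_{A\subseteq E}(y-1)^{|A|}=y^{|E|}$. Thus~$T_M$ is an~$(|E|,\rr(E))$-Brylawski polynomial. The same computation applies to the ranked sets considered in~\cite{GJS}.

For non-zero~$U\in k[x,y]$ put~$d(U)=\deg_xU+\deg_yU$, so that~$d(UV)=d(U)+d(V)$. We write~$t_{i,j}$,~$u_{i,j}$,~$v_{i,j}$ for the coefficients of~$x^iy^j$ in~$T$,~$U$,~$V$.

\subsection{Two irreducibility criteria}
The following is~\cite[Th.~2.6]{GJS}, without the assumptions~$r\geq1$ and~$n-r\geq1$ made there.

\begin{theorem}\label{th:irr}
Let~$T\in R[x,y]$ be an~$(n,r)$-Brylawski polynomial such that {\rm(i)}~$T$ is divisible by neither~$x-1$ nor~$y-1$, {\rm(ii)}~$t_{1,0}\neq0$, and {\rm(iii)}~$d(T)\leq n+1$. Then~$T$ is irreducible in~$k[x,y]$. Hence, in any factorization~$T=UV$ in~$R[x,y]$ one factor is constant, and~$T$ is irreducible in~$R[x,y]$ if its coefficients have gcd~$1$.
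\end{theorem}

\begin{proof}
Let~$T=UV$ in~$k[x,y]$. By~(ii) the factors do not both vanish at the origin; say~$V(0,0)\neq0$. Then~$V(\frac{y}{y-1},y)$ has neither a zero nor a pole at~$y=0$, so by~\eqref{eq:bry} the polynomial
\begin{equation}\label{eq:tilde}
\widetilde U(y)=(y-1)^{\deg_xU}\,U\Big(\frac{y}{y-1},y\Big)=\sum_{i,j}u_{i,j}\,y^{i+j}(y-1)^{\deg_xU-i}
\end{equation}
vanishes to order exactly~$n$ at~$0$. Thus~$n\leq\deg\widetilde U\leq d(U)$, and~(iii) gives~$d(V)\leq1$.

If~$V$ is not constant, it is therefore a scalar multiple of~$x-\alpha$ or of~$y-\alpha$. Here~$\alpha\neq0$ because~$V(0,0)\neq0$, and~$\alpha\neq1$ by~(i). So~$T$ vanishes at~$(\alpha,\frac{\alpha}{\alpha-1})$ or at~$(\frac{\alpha}{\alpha-1},\alpha)$. Both points have the form~$(\frac{y}{y-1},y)$ with~$y\neq0,1$, which contradicts~\eqref{eq:bry}.
\end{proof}

\begin{corollary}\label{cor:matroid}
Let~$M$ be a matroid and~$k$ a field. If the coefficient~$t_{1,0}$ of~$T_M$ is non-zero in~$k$, then~$T_M$ is irreducible in~$k[x,y]$.
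\end{corollary}

\begin{proof}
The polynomials~$T_M(x,1)$ and~$T_M(1,y)$ are monic, with leading terms coming from~$A=\varnothing$ and~$A=E$ respectively. This gives~(i). Since~$\deg_xT_M\leq\rr(E)$ and~$\deg_yT_M\leq|E|-\rr(E)$, condition~(iii) holds too.
\end{proof}

Crapo~\cite{Crapo} proved that~$t_{1,0}>0$ for every connected matroid with at least two elements, so Corollary~\ref{cor:matroid} contains the theorem of~\cite{MdMN}. The same degree count gives the second criterion~\cite[Th.~2.8]{GJS}; the closing computation of~$t_{1,1}$ is the one made there.

\begin{theorem}\label{th:irr2}
Let~$T\in R[x,y]$ be an~$(n,r)$-Brylawski polynomial divisible by none of~$x$,~$y$,~$x-1$,~$y-1$. If~$d(T)=n$ and~$t_{1,1}\notin2R$, then the conclusions of Theorem~\ref{th:irr} hold.
\end{theorem}

\begin{proof}
Otherwise Gauss's lemma gives~$T=UV$ with~$U,V\in R[x,y]$ non-constant. By the hypothesis and the end of the previous proof,~$T$ has no factor~$x-\alpha$ or~$y-\alpha$, so~$d(U)\geq2$. In the notation~\eqref{eq:tilde}, the orders of~$\widetilde U$ and~$\widetilde V$ at~$0$ add up to~$n$. The order of~$\widetilde U$ is thus at least~$n-d(V)=d(U)\geq2$. As
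\[
U\Big(\frac{y}{y-1},y\Big)=u_{0,0}+(u_{0,1}-u_{1,0})y+O(y^2),
\]
we get~$u_{0,0}=0$ and~$u_{0,1}=u_{1,0}$. The same holds for~$V$, whence~$t_{1,1}=2u_{1,0}v_{1,0}\in2R$, a contradiction.
\end{proof}

\section{Monodromy computations for some families of connected matroids}\label{sec:fam}

Since~$G_{\bar k,y}(T)$ is a subgroup of~$G_{k,y}(T)$, we may and do assume in the proofs below that~$k$ is algebraically closed. We use the standard theory of inertia groups, for which see~\cite[Chap.~3]{Sti} and~\cite[Chap.~II]{Neu}.

Let~$T\in k[x,y]$ be monic and separable in~$x$, and let~$y_0\in k$. At a place of the splitting field above~$y_0$, the roots of~$T$ reduce to the roots of~$T(x,y_0)$, and the inertia group preserves their residues. Counting fixed points as cycles, we conclude:
\begin{itemize}
\item[(I)] an element of an inertia group above~$y_0$ has at least as many cycles as~$T(x,y_0)$ has distinct roots.
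\end{itemize}
Recall also that, in any characteristic, a non-zero polynomial~$P$ has at least~$\deg P-\deg\gcd(P,P')$ distinct roots.

\subsection{The case of uniform matroids}
Let~$0<a<b$ and let~$U_{a,b}$ be the uniform matroid of rank~$a$ on~$b$ elements, in which~$\rr(A)=\min(|A|,a)$. With~$X=x-1$ and~$Y=y-1$, its Tutte polynomial is~$f(X)+g(Y)$, where
\[
f(X)=\sum_{i=0}^a\binom biX^{a-i},\qquad g(Y)=\sum_{i=a+1}^b\binom biY^{i-a}.
\]
Put~$C=(b-a)\binom ba$. Then
\begin{equation}\label{eq:ode}
X(X+1)f'(X)+(b-a-aX)f(X)=C.
\end{equation}
Indeed, on the left the terms in~$X^{a+1}$ cancel, the constant term is~$C$, and for~$0\leq i<a$ the coefficient of~$X^{a-i}$ is~$(b-i)\binom bi-(i+1)\binom b{i+1}=0$.

\begin{theorem}\label{th:unif}
Let~$0<a<b$ and let~$k$ be a field in which~$a(b-a)\binom ba\neq0$. Then~$G_{k,y}(T_{U_{a,b}})\simeq\mathfrak S_a$. In particular Conjecture~\ref{conj:BCM} is true for all connected uniform matroids.
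\end{theorem}

\begin{proof}
Write~$T=T_{U_{a,b}}$. The hypothesis says that~$aC\neq0$ in~$k$. Evaluating~\eqref{eq:ode} and its derivative at~$X=-1$ gives~$bf(-1)=C$ and~$(b-1)f'(-1)=af(-1)$. As~$t_{1,0}=f'(-1)$, we find~$b(b-1)t_{1,0}=aC\neq0$. By Corollary~\ref{cor:matroid} and Gauss's lemma,~$T$ is irreducible over~$k(y)$. It is separable because its degree~$a$ is non-zero in~$k$. The Galois group~$G$ of its splitting field~$L$ is therefore transitive.

Fix~$y_0\in k$, and set~$v=g(y_0-1)$ and~$P=f+v$. By~\eqref{eq:ode},
\[
X(X+1)P'+(b-a-aX)P=C+v(b-a-aX).
\]
The right-hand side has degree~$1$ if~$v\neq0$, and is a non-zero constant if~$v=0$. Hence~$\deg\gcd(P,P')\leq1$, and~$T(x,y_0)$ has at least~$a-1$ distinct roots. By~(I), every non-trivial inertia element above~$y_0$ is a transposition.

To examine~$y=\infty$, substitute~$Y=s^{-a}$ and~$X=s^{a-b}Z$. Then~$s^{a(b-a)}T$ becomes a monic polynomial in~$Z$ over~$k[[s]]$, congruent modulo~$s$ to the separable polynomial~$Z^a+1$. It splits by Hensel's lemma, so~$L$ embeds in~$k((s))$ over~$k(y)$. The ramification index of~$L$ at infinity thus divides~$a$, and the ramification there is tame.

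Let~$N\subseteq G$ be generated by all the inertia groups above points of~$k$. Its fixed field~$K$, of degree~$e=[G:N]$ over~$k(y)$, is unramified away from infinity and tame at infinity. The Riemann--Hurwitz formula gives
\[
-2\leq2\,\mathrm{genus}(K)-2\leq-2e+(e-1),
\]
so~$e=1$. Therefore~$G$ is transitive and generated by transpositions. These transpositions are the edges of a connected graph on the roots, so they generate~$\mathfrak S_a$.
\end{proof}

\begin{remark}
After the change of variable~$X\mapsto1/X$, equation~\eqref{eq:ode} is the identity by which Filaseta, Kumchev and Pasechnik~\cite[\S1]{FKP} justify Scherbak's observation that truncated binomial expansions have simple roots. The critical values of those expansions are discussed in~\cite[\S6]{KrTi}. What matters here is that for the reciprocal polynomial~$f$, the identity controls all the polynomials~$f+v$ at once. The last paragraph of the proof is the usual argument for Hilbert's theorem on Morse polynomials~\cite[\S4.4]{Ser}.
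\end{remark}

\subsection{The case of cycles}
The matroid of the cycle~$C_n$ is~$U_{n-1,n}$, for which~$a(b-a)\binom ba=n(n-1)$. So Theorem~\ref{th:unif} contains~\cite[Th.~4.5]{GJS}, with the same condition on the characteristic.

\begin{corollary}\label{cor:cycle}
If~$n\geq3$ and~$n(n-1)\neq0$ in the field~$k$, then~$G_{k,y}(T_{C_n})\simeq\mathfrak S_{n-1}$.\qed
\end{corollary}

\subsection{The case of cycles with a thick edge}
Let~$C_n^j$ be obtained from~$C_n$ by replacing one edge with~$j$ parallel edges. Put~$m=n-1$ and~$q(y)=1+y+\cdots+y^{j-1}$. Deleting and contracting the parallel edges one at a time gives
\begin{equation}\label{eq:thick}
T_{C_n^j}(x,y)=x^m+q(y)\,(x^{m-1}+\cdots+x+y).
\end{equation}
In~\cite{GJS} the group over~$\Q(y)$ is shown to be maximal when~$j$ is odd and either~$n$ is odd or~$n-1$ is prime, and also for certain~$j$ when~$n-1$ is a prime or the square of a prime. No such condition is needed.

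\begin{theorem}\label{th:thick}
If~$n\geq3$,~$j\geq1$ and~$k$ has characteristic zero, then~$G_{k,y}(T_{C_n^j})\simeq\mathfrak S_{n-1}$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:cycle} we may assume~$j\geq2$. Let~$T$ be the polynomial~\eqref{eq:thick} and~$D\in\Z[y]$ its discriminant in~$x$. Since~$T(x,0)=x(1+x+\cdots+x^{m-1})$ has simple roots,~$D(0)\neq0$. Let~$G=G_{k,y}(T)$.

In characteristic zero the inertia groups are cyclic. For~$y_0\in k\cup\{\infty\}$ choose a generator~$\sigma_{y_0}$ of one above~$y_0$. Its cycle lengths are the degrees of the irreducible factors of~$T$ over the completion of~$k(y)$ at~$y_0$. It is odd exactly when~$k(y)(\sqrt D)$ is ramified at~$y_0$, that is, when~$D$ has odd order there.

At each root~$\zeta$ of~$q$ the polynomial~$T$ is Eisenstein, so~$\sigma_\zeta$ is an~$m$-cycle. This settles the case~$m=2$; let~$m\geq3$. The Newton polygon of~$T$ at infinity has vertices~$(0,-j)$,~$(m-1,1-j)$ and~$(m,0)$. Its first slope is~$1/(m-1)$, so~$\sigma_\infty$ is an~$(m-1)$-cycle. Hence~$G$ is doubly transitive, and it suffices to find one transposition in~$G$.

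We claim that~$D$ has a root~$y_0\in k$ of odd multiplicity with~$q(y_0)\neq0$. If~$m$ is odd, then~$\sigma_\infty$ is odd and every~$\sigma_\zeta$ is even. So~$D$ has odd degree and has even order at each root of~$q$, and the claim follows. If~$m$ is even, then~$T(x,0)$ has exactly two real roots, whereas
\[
T(x,\tfrac12)=2^{-j}x^m+(1-2^{-j})(1+x)^2(1+x^2+\cdots+x^{m-2})
\]
has none. Choose~$y_1>0$ near~$\frac12$ such that~$T(x,y_1)$ has no real root and~$D(y_1)\neq0$. The sign of a non-zero real discriminant is~$(-1)^\nu$, where~$\nu$ counts the conjugate pairs of non-real roots. Thus~$D(0)D(y_1)<0$, and~$D$ has a positive root of odd multiplicity, at which~$q>0$. Any root in~$k$ of its minimal polynomial over~$\Q$ serves as~$y_0$. This proves the claim.

Now set~$P=(x-1)T(x,y_0)=x^m(x+\alpha)+\beta x+\gamma$, where~$\alpha=q(y_0)-1$,~$\beta=(y_0-1)q(y_0)$ and~$\gamma=-y_0q(y_0)$. Then
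\[
\big((m+1)x+m\alpha\big)P-x(x+\alpha)P'=m\beta x^2+\big((m+1)\gamma+(m-1)\alpha\beta\big)x+m\alpha\gamma.
\]
The right-hand side is non-zero, because~$\beta$ and~$\gamma$ are not both zero. So~$\deg\gcd(P,P')\leq2$. It follows that~$P$ has at least~$m-1$ distinct roots, and~$T(x,y_0)$ at least~$m-2$. By~(I), the permutation~$\sigma_{y_0}$ has at least~$m-2$ cycles. Being odd, it has exactly~$m-1$, so it is a transposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCCP} C. Beke, G. K. Cs\'aji, P. Csikv\'ari and S. Pituk, \emph{Short proof of a theorem of Brylawski on the coefficients of the Tutte polynomial}, European J. Combin. \textbf{110} (2023), 103678.

\bibitem{BCM} A. Bohn, P. J. Cameron and P. M\"uller, \emph{Galois groups of multivariate Tutte polynomials}, J. Algebraic Combin. \textbf{36} (2012), 223--230.

\bibitem{Crapo} H. H. Crapo, \emph{A higher invariant for matroids}, J. Combinatorial Theory \textbf{2} (1967), 406--417.

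\bibitem{EMGMNV} J. A. Ellis-Monaghan, A. J. Goodall, I. Moffatt, S. D. Noble and L. Vena, \emph{Irreducibility of the Tutte polynomial of an embedded graph}, Algebr. Comb. \textbf{5} (2022), 1337--1351.

\bibitem{FKP} M. Filaseta, A. Kumchev and D. V. Pasechnik, \emph{On the irreducibility of a truncated binomial expansion}, Rocky Mountain J. Math. \textbf{37} (2007), 455--464.

\bibitem{FiMo} M. Filaseta and R. Moy, \emph{On the Galois group over~$\Q$ of a truncated binomial expansion}, arXiv:1803.02754.

\bibitem{GJS} A. Goodall, F. Jouve and J.-S. Sereni, \emph{On the irreducibility and monodromy of Tutte polynomials}, arXiv:2510.05658.

\bibitem{KlTe} B. Klahn and M. Technau, \emph{Galois groups of~$\binom n0+\binom n1X+\cdots+\binom n6X^6$}, arXiv:2304.12658.

\bibitem{KrTi} D. Kreso and R. F. Tichy, \emph{Diophantine equations and the monodromy groups}, arXiv:1601.07316.

\bibitem{MdMN} C. Merino, A. de Mier and M. Noy, \emph{Irreducibility of the Tutte polynomial of a connected matroid}, J. Combin. Theory Ser. B \textbf{83} (2001), 298--304.

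\bibitem{Neu} J. Neukirch, \emph{Algebraic number theory}, Springer, Berlin, 1999.

\bibitem{Ser} J.-P. Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, Wellesley, 2008.

\bibitem{Sti} H. Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
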